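\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\pref}{\succsim}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Ex-ante and Ex-post Fairness from a Single Random Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz (2020) proved that the outcome of the probabilistic serial rule can be
implemented in polynomial time by a lottery over allocations that are envy-free
up to one item (EF1). We give a short proof that relies on no other theorem. It
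needs no dummy items, copies of agents, matchings, or Birkhoff decomposition. The
idea is to decompose a circulation into cycles by subtracting the \emph{largest}
value instead of the smallest. The signs on each arc then alternate, so one
random threshold rounds all arcs at once. For $n$ agents and $m$ items, with
$c=\ceil{m/n}$, we obtain a lottery over at most $(n-1)m+1$ allocations in time
$O(cn^2m^2)$. Both bounds are at least as good as the original ones. The proof
also covers the SD-efficient version of the result. Finally, we show that the
result contains Birkhoff's theorem, on which the shortest earlier proofs rest.
\end{abstract}

\section{Introduction}

A lottery over indivisible items can be judged twice: before the draw, by the
chances it offers, and after the draw, by the bundles it hands out. One would
like it to be fair on both occasions.

Take three agents who all value two items $a$ and $b$ positively and prefer $a$.
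Giving each agent each item with probability $1/3$ is envy-free ex-ante. If the
two winners are drawn independently, one agent may win both items, and the others
still envy her after one item is removed. If instead the ordered pair of winners
is drawn uniformly from $(1,2)$, $(3,1)$ and $(2,3)$, the probabilities are the
same and every outcome is envy-free up to one item (EF1).

Freeman, Shah and Vaish~\cite{FSV} showed that ex-ante envy-freeness and ex-post
EF1 are always compatible for additive utilities. Aziz~\cite[Theorem~1]{Aziz}
showed that the ex-ante outcome can be that of the probabilistic serial (PS)
rule~\cite{BM}. For $n$ agents, $m$ items and $c=\ceil{m/n}$, his theorem provides
a lottery over at most $(cn)^2$ EF1 allocations that implements the PS outcome and
is computed in time $O((cn)^4)$. The two papers were merged in~\cite{AFSV}.

We know of two routes to this result. The first is that of~\cite{Aziz}. It pads
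the instance with dummy items, replaces each agent by one copy per unit of eating
time, and applies Birkhoff's theorem~\cite{Birkhoff} to the resulting square
matrix. The shortest version we know is in~\cite[Section~2.1]{ABL}, which drops
the original analysis of picking sequences and quotes total unimodularity. That
version proves existence in a paragraph, but the quoted fact carries the
difficulty (see Section~\ref{sec:birkhoff}). A complete proof with the stated
bounds also needs Hall's theorem, an algorithm for perfect matchings, and the
procedure that peels them off one at a time. To reach the exponent $4$, rather
than $4.5$, one reuses each matching when finding the next, as in~\cite{GS}. The
second route is that of Hoefer, Schmalhofer and Varricchio~\cite{HSV}; see
also~\cite{AGM}. It rounds each agent's cumulative shares by invoking the
bihierarchy theorem of Budish, Che, Kojima and Milgrom~\cite{BCKM}, a
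generalization of Birkhoff's theorem.

We replace this machinery by one loop. Start from an arbitrary balanced
allocation, and regard its difference from the PS outcome as a circulation.
Repeatedly take a cycle through an arc of largest absolute value, and subtract
that value, capped at $1$, around the cycle. Then draw $\theta$ uniformly from
$[0,1)$ and apply to the starting allocation all cycles whose weight exceeds
$\theta$. The probabilities are correct by linearity. Every cumulative share is
rounded to an adjacent integer because the signs on its arc alternate. EF1 then
follows from one chain of inequalities. The same loop gives existence, the support
bound and the running time, and the only fact about graphs that it needs is that
every arc carrying flow in a circulation lies on a cycle.

Several ingredients are borrowed. The network of cumulative shares comes
from~\cite{BCKM}, and its use with eating algorithms from~\cite{HSV,AGM}. The
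property of PS that we use is the ordinal fairness of Hashimoto et
al.~\cite{HHKKU}. Comparing one agent's $k$-th item with another's $(k+1)$-st is
the usual argument for round robin, and it appears in~\cite{Aziz,ABL}. That
circulations can be rounded without bias is classical; see~\cite{KP} for the usual
cycle-cancelling proof. Our contribution is the largest-first rule and its
analysis in Lemma~\ref{lem:round}, which we have not seen elsewhere, together with
the direct proof it allows.

\section{Preliminaries}

There is a set $N$ of $n\ge1$ agents and a set $O$ of $m\ge1$ items, and
$c=\ceil{m/n}$. Agent $i$ has a nonnegative additive utility function $u_i$, which
induces a weak order $\pref_i$ on $O$. Her \emph{upper contour sets} are the sets
$U_i(o)=\{o'\in O: o'\pref_i o\}$.

A \emph{random allocation} is a nonnegative $n\times m$ matrix $p$ whose columns
sum to $1$. It is \emph{deterministic} if all its entries are $0$ or $1$. We write
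$p_i$ for row $i$ and put $p_i(S)=\sum_{o\in S}p_{i,o}$. A lottery over
deterministic allocations \emph{implements} $p$ if its mean is $p$. Agent $i$
\emph{SD-prefers} a row $x$ to a row $y$ if $x(U_i(o))\ge y(U_i(o))$ for all $o$.
In that case $x$ gives her at least as much utility as $y$. Running times count
arithmetic operations and comparisons.

\paragraph{Fairness Properties}
A random allocation $p$ is \emph{SD-envy-free} if every agent $i$ SD-prefers $p_i$
to every $p_j$. A deterministic allocation $q$ is \emph{EF1} if, for all $i$ and
$j$, agent $i$ values her bundle at least as much as $j$'s once at most one item
is removed from the latter. It is \emph{SD-EF1} if the same holds with
SD-preference in place of utility. Thus SD-EF1 implies EF1.

Following~\cite{HHKKU}, we call $p$ \emph{ordinally fair} if
\begin{equation}\label{eq:of}
  p_i(U_i(o))\ \ge\ p_j(U_j(o))
  \qquad\text{for all $i,j\in N$ and $o\in O$ with $p_{j,o}>0$.}
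\end{equation}
Such a $p$ is SD-envy-free. Indeed, let $U$ be an upper contour set of $i$ with
$p_j(U)>0$, and let $o$ be $j$'s worst item in $U$ among those with $p_{j,o}>0$.
Then $p_j(U)\le p_j(U_j(o))\le p_i(U_i(o))\le p_i(U)$.

\section{The Largest-First Lottery Algorithm}\label{sec:main}

In this section ties are broken in a fixed way, as in~\cite{Aziz}, so that each
$\pref_i$ is a strict ranking. Breaking ties only adds upper contour sets, so
SD-envy-freeness and SD-EF1 carry over to the original preferences. The algorithm
has two building blocks.

\paragraph{Probabilistic Serial}
In PS~\cite{BM,Kojima}, all agents eat at unit speed, each from her best item that
has not yet run out. The entry $p_{i,o}$ is the amount of $o$ eaten by $i$. Every
row of $p$ sums to $m/n$. Jumping from one exhausted item to the next computes $p$
in time $O(m(n+m))$.

The PS outcome is ordinally fair. Suppose that $o$ runs out at time $t$. Until
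then every agent $i$ eats from $U_i(o)$, so $p_i(U_i(o))\ge t$. An agent $j$ who
eats some of $o$ stays with it until time $t$ and eats only worse items
afterwards, so $p_j(U_j(o))=t$.

\paragraph{Largest-First Rounding}
Let $G=(V,E)$ be a directed graph that is connected when directions are ignored. A
\emph{circulation} is a vector $d\in\mathbb R^E$, with negative values allowed,
for which inflow equals outflow at every vertex. A \emph{cycle of $d$} is a simple
cycle that traverses arcs with $d(e)>0$ forwards and arcs with $d(e)<0$ backwards,
and uses no other arcs. We identify it with the circulation $\chi$ that equals the
sign of $d$ on its arcs and $0$ elsewhere.

Every arc $e$ with $d(e)\neq0$ lies on a cycle of $d$, and one graph search finds
such a cycle. To see this, reverse the negative arcs and discard the zero arcs. No
flow leaves the set of vertices reachable from the head of $e$, so none enters it.
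Hence that set contains the tail of $e$.

Given a circulation $f$, set $d=f$ and repeat the following step for
$k=1,2,\dots$ until $d=0$.
\begin{quote}
Choose an arc $e_k$ maximizing $|d(e_k)|$ and a cycle $\chi_k$ of $d$ through
$e_k$.\\
Put $r_k=\min\{1,|d(e_k)|\}$ and replace $d$ by $d-r_k\chi_k$.
\end{quote}
For $\theta\in[0,1)$, define the integer circulation
\[
  g_\theta=\sum_{k:\ r_k>\theta}\chi_k .
\]

\begin{lemma}\label{lem:round}
The loop stops after at most $\sum_{e}\ceil{|f(e)|}$ steps. Moreover:
\begin{enumerate}
\item[(i)] if $\theta$ is uniform on $[0,1)$, then $g_\theta$ has mean $f$;
\item[(ii)] $|g_\theta(e)-f(e)|<1$ for every $\theta$ and every arc $e$;
\item[(iii)] $g_\theta$ takes at most $|E|-|V|+2$ different values.
\end{enumerate}
\end{lemma}

\begin{proof}
Step $k$ changes an arc $e$ of its cycle in one of two ways. If $|d(e)|\ge1$, then
$r_k=1$, and $d(e)$ moves one unit towards $0$. If $|d(e)|<1$, then
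$|d(e)|\le r_k$, so $d(e)$ becomes $0$ or changes sign, and its new absolute value
is less than $r_k$. An arc that reaches $0$ is never used again. It follows that
$r_1\ge r_2\ge\cdots$, that no $\ceil{|d(e)|}$ ever increases, and that
$\ceil{|d(e_k)|}$ drops by one at step $k$. This bounds the number of steps.

(i) At the end $f=\sum_k r_k\chi_k$, and the event $r_k>\theta$ has probability
$r_k$.

(ii) By symmetry, assume $f(e)\ge0$. By the two cases above, the nonzero terms of
the sequence $\chi_1(e),\chi_2(e),\dots$ are
\[
  \underbrace{+1,\ \dots,\ +1}_{\floor{f(e)}\text{ terms, all with }r_k=1},
  \quad +1,\ -1,\ +1,\ -1,\ \dots,
\]
where the alternating part is empty if $f(e)$ is an integer. As the $r_k$ are
nonincreasing, $g_\theta(e)$ is a partial sum of this sequence that includes every
step with $r_k=1$. So it equals $\floor{f(e)}$ or $\ceil{f(e)}$.

(iii) A step with $r_k<1$ brings $e_k$ to $0$. Delete these arcs from $G$ in
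order. Each lies on the cycle $\chi_k$ when it is deleted, so the graph stays
connected. Hence there are at most $|E|-|V|+1$ such steps, and $g_\theta$ depends
only on how many of them have $r_k>\theta$.
\end{proof}

We apply the lemma to the following connected graph. Its vertices are the items
$o$, the pairs $(i,o)\in N\times O$, and a sink. Each pair $(i,o)$ has an incoming
arc from $o$. It has an outgoing arc to $(i,o')$, where $o'$ is the next item in
$i$'s ranking, or to the sink if $o$ is ranked last. There are $2nm$ arcs and
$nm+m+1$ vertices.

Given an $n\times m$ matrix $z$ with zero column sums, put $z_{i,o}$ on the arc
from $o$ to $(i,o)$. On the arc leaving $(i,o)$, put the sum of row $i$ along $i$'s
ranking up to and including $o$. This is a circulation. Conversely, every
circulation arises from such a matrix: conservation at $o$ says that column $o$
sums to zero, and conservation at the pairs says that the arcs leaving them carry
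the running sums.

\begin{algorithm}[ht]
\caption{Largest-First Lottery}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE The agents' rankings of the items.
\ENSURE A lottery over EF1 allocations that implements the PS outcome.
\STATE Compute the PS outcome $p$.
\STATE Take any deterministic allocation $\bar q$ with at most $c$ items per agent.
\STATE Apply largest-first rounding to the circulation $f$ of the matrix
       $p-\bar q$. Let $z^\theta$ be the matrix of $g_\theta$.
\RETURN the distribution of $q^\theta=\bar q+z^\theta$ for $\theta$ uniform on
       $[0,1)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} returns a lottery over at most $(n-1)m+1\le(cn)^2$
deterministic allocations that implements the PS outcome. Each of these
allocations is SD-EF1, and hence EF1. The running time is $O(cn^2m^2)$, which is
$O((cn)^4)$.
\end{theorem}

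\begin{proof}
Each $q=q^\theta$ is an integer matrix whose columns sum to $1$, and the mean of
$q^\theta$ is $p$ by Lemma~\ref{lem:round}(i). By part (ii), for all $i$ and $o$,
\begin{equation}\label{eq:close}
  |q_{i,o}-p_{i,o}|<1
  \qquad\text{and}\qquad
  |q_i(U_i(o))-p_i(U_i(o))|<1 .
\end{equation}
The first inequality shows that $q$ is a deterministic allocation, and that
$q_{i,o}=1$ only if $p_{i,o}>0$.

For fairness, fix agents $i$ and $j$ and an integer $k\ge1$. Suppose that $o$ is
the $(k+1)$-st item of $j$'s bundle in $j$'s ranking. Then $p_{j,o}>0$, so
\eqref{eq:of} and \eqref{eq:close} give
\[
  q_i(U_i(o))\ >\ p_i(U_i(o))-1\ \ge\ p_j(U_j(o))-1\ >\ q_j(U_j(o))-2\ \ge\ k-1 .
\]
Thus $i$ has a $k$-th best item, and she likes it at least as much as $o$. This
holds for every such $k$, so $i$ SD-prefers her bundle to $j$'s bundle without its
first item.

By part (iii), there are at most $2nm-(nm+m+1)+2=(n-1)m+1$ allocations. The rows
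of $p$ and $\bar q$ sum to at most $c$, so $|f(e)|\le c$ on every arc. The loop
therefore makes at most $2cnm$ steps, each taking time $O(nm)$. The allocations
are read off from the partial sums of the $\chi_k$, and their probabilities are
the gaps between consecutive distinct values in $1,r_1,r_2,\dots,0$. The
comparisons with $(cn)^2$ and $(cn)^4$ follow from $m\le cn$.
\end{proof}

\begin{remark}
The item removed from $j$'s bundle does not depend on $i$, so the allocations
satisfy the strong form of EF1 noted in~\cite{Aziz}. The support bound needs no
Gaussian elimination, which is used in~\cite[Remark~1]{Aziz} to reach $nm+1$. If
$m=cn$, the arcs into the sink carry zero and the sink can be dropped, so
Lemma~\ref{lem:round}(iii) gives $(n-1)(m-1)+1$. In all cases the support
therefore has size at most $(cn-1)^2+1$. The loop only subtracts and compares
numbers in $[-c,c]$, so no new denominators appear.
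\end{remark}

The usual cycle decomposition subtracts the smallest value on each cycle. It would
give part (i) of the lemma, but not part (ii): all its cycles cross a given arc in
the same direction, so a threshold could take the same item from an agent twice.
The largest value overshoots instead, and the next cycle through that arc undoes
the move. The example from the introduction shows this.

\begin{example}
Three agents rank $a$ above $b$, so every entry of $p$ is $1/3$. Let $\bar q$ give
$a$ to agent $1$ and $b$ to agent $2$. The table shows one run. The middle columns
give the rows of the matrix of $3d$ before each step.
\begin{center}
\begin{tabular}{cccccl}
\toprule
$k$ & agent $1$ & agent $2$ & agent $3$ & $r_k$ & effect of $\chi_k$\\
\midrule
$1$ & $(-2,1)$ & $(1,-2)$ & $(1,1)$  & $2/3$ & $a$ moves from $1$ to $3$\\
$2$ & $(0,1)$  & $(1,-2)$ & $(-1,1)$ & $2/3$ & $b$ moves from $2$ to $1$\\
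$3$ & $(0,-1)$ & $(1,0)$  & $(-1,1)$ & $1/3$ & $a$ moves from $3$ to $2$, and $b$ from $1$ to $3$\\
\bottomrule
\end{tabular}
\end{center}
The first step overshoots agent $3$'s entry for $a$, and the third corrects it.
The owners of $(a,b)$ are $(1,2)$ if $\theta\ge2/3$, they are $(3,1)$ if
$1/3\le\theta<2/3$, and they are $(2,3)$ if $\theta<1/3$.
\end{example}

\section{Achieving Efficiency as Well}

We now keep the ties, and recover the efficient version of the
result~\cite[Theorem~2]{Aziz}.

\paragraph{Efficiency Properties}
A random allocation $p$ is \emph{SD-efficient} if there is no random allocation
$p'$ such that every agent $i$ SD-prefers $p'_i$ to $p_i$, and some agent does so
strictly. If $p$ is SD-efficient, then so is every allocation in the support of a
lottery that implements it. Otherwise, replacing that allocation by a dominating
one would dominate $p$.

\medskip
As in~\cite{Aziz}, we use the extended probabilistic serial (EPS) rule of Katta
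and Sethuraman~\cite{KS}, in its version for several items per agent~\cite{AY}. We
take the following facts from these papers. The rule runs in at most $m$ phases,
with nondecreasing end times. In a phase that ends at time $t$, a set $X$ of
remaining items is shared out completely and removed. It goes to the agents whose
best remaining items all lie in $X$. Each of them receives parts of her best
remaining items only, in the amount that brings her total to $t$. The outcome is
SD-efficient. Each phase is a parametric maximum flow computation on $O(cn)$
vertices, which takes time $O((cn)^3)$~\cite{GGT}.

\begin{theorem}
With EPS in place of PS, Algorithm~\ref{alg:main} runs in time $O((cn)^4)$ and
implements the EPS outcome by a lottery over at most $(n-1)m+1$ deterministic
allocations. The lottery is SD-envy-free and SD-efficient ex-ante, and SD-EF1 and
SD-efficient ex-post.
\end{theorem}

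\begin{proof}
Build the graph from any strict rankings that refine the preferences. Every
$U_i(o)$ is then an initial segment of $i$'s ranking, so \eqref{eq:close} still
holds. The proof of Theorem~\ref{thm:main} used only two facts about $p$: its rows
sum to $m/n$, and it is ordinally fair. The first holds for EPS because every agent
is served in the last phase.

The second is known for one item per agent~\cite{HY}, and we check it in general.
Let $o$ be removed at time $t$. In the phase that removes the last items of
$U_i(o)$, agent $i$ is served, and everything she has received so far lies in
$U_i(o)$. So $p_i(U_i(o))$ equals the end time of that phase, which is at least
$t$. If $p_{j,o}>0$, then the phase that removes $o$ also removes what remains of
$U_j(o)$, so $p_j(U_j(o))=t$. This proves \eqref{eq:of}.
\end{proof}

\section{Birkhoff's Theorem as a Special Case}\label{sec:birkhoff}

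Birkhoff's theorem says that every bistochastic matrix is a convex combination of
permutation matrices. One might hope that PS outcomes are special enough to make
their decomposition easier. The next observation shows that they are not. It is
the reason why we compare complete proofs, counting the decomposition step in
each. It is not used above.

\begin{proposition}
The statement that every PS outcome is implemented by a lottery over EF1
allocations implies Birkhoff's theorem for rational matrices.
\end{proposition}

\begin{proof}
Let $M$ be bistochastic, with entries that are multiples of $1/D$ for some integer
$D\ge2$. Create one item $a$ for each row $a$, and items $b_1,\dots,b_{D-1}$ for
each column $b$. For each entry, create $DM_{a,b}$ agents of type $(a,b)$. They
have positive utilities for all items, and their rankings begin with
$a,b_1,\dots,b_{D-1}$. Each row and each column has $D$ agents, so PS gives every
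agent a share $1/D$ of each of her first $D$ items.

There are as many agents as items, so an EF1 allocation gives each agent exactly
one item. In any allocation of the lottery, each row item goes to an agent of that
row. Of the $D$ agents of column $b$, exactly $D-1$ take $b_1,\dots,b_{D-1}$, so
exactly one takes a row item. The types of the agents who take row items therefore
form a permutation matrix. Its entry $(a,b)$ has mean
$DM_{a,b}\cdot(1/D)=M_{a,b}$.
\end{proof}

\section{Conclusion}

The PS outcome can be implemented by EF1 allocations through one greedy cycle
decomposition and one random threshold. The argument works on the given agents and
items, and it applies to both PS and EPS because it uses only their ordinal
fairness and their equal row sums. Lemma~\ref{lem:round} holds for every
circulation, so it can also serve in other settings where a fractional assignment
is rounded through a flow network.

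\end{document}
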